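# Maximal regularity for nonlinear Schrödinger-type systems under $p$-ellipticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $p$-ellipticity implies maximal $L^r(L^p)$-regularity, for all $1<p,r<\infty$, for quasilinear parabolic systems with potentials on arbitrary open subsets of $\mathbb R^d$. The systems may be degenerate and non-variational, and the constants are dimension-free. We derive this from a general theorem: a nonlinear m-accretive operator on $L^p$ has maximal regularity as soon as the numerical range of its linearizations lies in a sector of angle less than $\pi/2$.

## 1. Introduction and the statement of the main results

Fix an open set $\Omega\subseteq\mathbb R^d$ and an integer $N\ge1$ with $Nd\ge2$. We study the system
$$
\partial_tu-\operatorname{div}a(x,\nabla u)+b(x,u)=f,\qquad u:(0,T)\times\Omega\to\mathbb R^N. \tag{1.1}
$$
Here $a:\Omega\times\mathbb R^{N\times d}\to\mathbb R^{N\times d}$ and $b:\Omega\times\mathbb R^N\to\mathbb R^N$ are Carathéodory functions with $a(x,0)=0$. We assume that for some $m,\ell\in(1,\infty)$, $\Lambda\ge1$, $0\le k\in L^{m'}(\Omega)$ and $0\le V\in L^1_{\rm loc}(\Omega)$,
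$$
\begin{gathered}
|a(x,\xi)|\le\Lambda|\xi|^{m-1}+k(x),\qquad a(x,\xi)\cdot\xi\ge\Lambda^{-1}|\xi|^m-k(x)^{m'},\\
\Lambda^{-1}V(x)|u|^{\ell-1}\le|b(x,u)|\le\Lambda V(x)|u|^{\ell-1}.
\end{gathered}\tag{1.2}
$$
These bounds serve only to define the operator. None of their parameters will enter our estimates.

Take $\mathbb R^N=\mathbb C$, $b=V(x)u$ and $a=M(x)\xi$ with a complex elliptic matrix $M$. This gives the generalized Schrödinger operators for which Carbonaro and Dragičević proved a bilinear embedding in [CD3]. A principal application of such embeddings is *maximal regularity*: the time derivative of the solution is as integrable as $f$ [CD2]. The passage from the embedding to maximal regularity uses duality and functional calculus, so it is confined to linear equations. We show that the conclusion itself does not require linearity.

### 1.1. Boundary conditions

Let $\mathscr W=\{u\in L^2(\Omega;\mathbb R^N):\nabla u\in L^m\}$. We take $\mathscr V$ to be one of the following:

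(a) $\mathscr W$ itself (Neumann conditions);

(b) the closure in $\mathscr W$ of the restrictions of $C_c^\infty(\mathbb R^d\setminus\Gamma;\mathbb R^N)$, where $\Gamma\subseteq\partial\Omega$ is closed (mixed conditions, or Dirichlet conditions if $\Gamma=\partial\Omega$).

Put $\mathcal D=\{u\in\mathscr V:\int V|u|^\ell<\infty\}$. For $u\in\mathcal D$ and $z\in L^2$ we write $Lu=z$ if
$$
\int_\Omega\big(a(x,\nabla u)\cdot\nabla\varphi+b(x,u)\cdot\varphi\big)=\int_\Omega z\cdot\varphi\qquad\forall\varphi\in\mathcal D. \tag{1.3}
$$
We identify operators with their graphs, and denote by $L_p$ the closure of $L\cap(L^p\times L^p)$ in $L^p\times L^p$.

### 1.2. The $p$-ellipticity condition for nonlinear systems

Let $1<p<\infty$. For a unit vector $\omega\in\mathbb R^N$, let $\mathcal I_{p,\omega}=I+(p-2)\,\omega\otimes\omega$ act on $\mathbb R^{N\times d}$ by left multiplication. We call $(a,b)$ *$p$-elliptic with constant $\delta\in(0,1]$* if, for a.e. $x$ and all $\xi,\xi',u,u',\omega$,
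$$
\begin{aligned}
\big(a(x,\xi)-a(x,\xi')\big)\cdot\mathcal I_{p,\omega}(\xi-\xi')&\ge\delta\,|a(x,\xi)-a(x,\xi')|\,|\xi-\xi'|,\\
\big(b(x,u)-b(x,u')\big)\cdot(u-u')&\ge\delta\,|b(x,u)-b(x,u')|\,|u-u'|.
\end{aligned}\tag{1.4}
$$
The condition restricts only angles, so it allows degenerate and singular fields.

When $\mathbb R^N=\mathbb C$ we have $\mathcal I_{p,\omega}(\omega\xi)=\frac p2\,\omega\big(\xi+(1-2/p)\bar\xi\big)$. Thus for an elliptic matrix $M$ the first line of (1.4) is the condition $\Delta_p(M)>0$ of [CD1]. It was found independently by Dindoš and Pipher [DP], following work of Cialdea and Maz'ya [CiM]. For linear systems see [DLP].

### 1.3. Nonlinear semigroups on $L^p$

Let $(\mathcal X,\mu)$ be a measure space and $L^p=L^p(\mathcal X;\mathbb R^N)$. An operator $A\subseteq L^p\times L^p$ is *m-accretive* if $R_\lambda=(I+\lambda A)^{-1}$ is an everywhere defined contraction for each $\lambda>0$. Its Yosida approximations are $A_\lambda=(I-R_\lambda)/\lambda$.

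For $P\in\mathbb C^N$ write $P^s=\operatorname{Re}(e^{is}P)$, and let $\operatorname{av}$ denote the average over $s\in[0,2\pi]$. Hermitian products are linear in the first entry. Set
$$
J(P)=\operatorname{av}\big(e^{-is}|P^s|^{p-2}P^s\big),\qquad [Q,P]=\int_{\mathcal X}\langle Q,J(P)\rangle\,d\mu\quad\text{for }P,Q\in L^p(\mathcal X;\mathbb C^N).
$$
This is the duality pairing for the complexification of $L^p$ with norm $(\operatorname{av}\|P^s\|_p^p)^{1/p}$. When $N=1$ it is a positive multiple of $\int Q\bar P|P|^{p-2}$.

We call $(P,Q)$ a *tangent pair* of $A$ if there are $(y(\zeta),z(\zeta))\in A$, defined for $\zeta\in\mathbb C$ near $0$, such that in $L^p$
$$
y(\zeta)=y(0)+\operatorname{Re}(\zeta P)+o(|\zeta|),\qquad z(\zeta)=z(0)+\operatorname{Re}(\zeta Q)+o(|\zeta|).
$$
Let $\overline{\mathbf S}_\vartheta=\{z:|\arg z|\le\vartheta\}\cup\{0\}$. We say that $A$ is *sectorial of angle $\vartheta$* if $[Q,P]\in\overline{\mathbf S}_\vartheta$ for every tangent pair.

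For differentiable $A$ this means that each $A'(u)$ has numerical range in $\overline{\mathbf S}_\vartheta$. For linear m-accretive $A$ and $N=1$, it means that the semigroup is contractive in the sector of angle $\pi/2-\vartheta$.

Initial data will be measured by the quantity underlying the interpolation classes of D. Brézis [DB]:
$$
[u_0]_{r,T}=\Big(\int_0^T\|A_\lambda u_0\|_p^r\,d\lambda\Big)^{1/r}.
$$

**Theorem 1.1.** *Let $1<p,r<\infty$, and let $A$ be m-accretive in $L^p$ and sectorial of angle $\vartheta<\pi/2$. Suppose that $0<T<\infty$, $f\in L^r(0,T;L^p)$, $u_0\in L^p$ and $[u_0]_{r,T}<\infty$. Then the problem*
$$
u'(t)+Au(t)\ni f(t)\ \text{ for a.e. }t,\qquad u(0)=u_0, \tag{1.5}
$$
*has a unique solution $u\in W^{1,r}(0,T;L^p)$, and*
$$
\|u'\|_{L^r(L^p)}\le C(p,r,\vartheta)\big(\|f\|_{L^r(L^p)}+[u_0]_{r,T}\big). \tag{1.6}
$$

The hypothesis on $u_0$ is necessary. Indeed, any solution satisfies $\|A_\lambda u_0\|_p\le\|f(\lambda)-u'(\lambda)\|_p+2\|u(\lambda)-u_0\|_p/\lambda$ for a.e. $\lambda$, and Hardy's inequality applies.

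The first consequence is a nonlinear form of analyticity. Such smoothing is classical for gradient flows in Hilbert spaces [Br] and for homogeneous operators [BC].

**Corollary 1.2.** *Let $A$ be as in Theorem 1.1, with $0\in A0$. The semigroup $(S_t)$ generated by $-A$ satisfies*
$$
\|S_{t+h}u_0-S_tu_0\|_p\le C(p,\vartheta)\,\frac ht\,\|u_0\|_p\qquad\forall\,t,h>0,\ u_0\in\overline{\mathsf D(A)}.
$$

For gradient flows, contractivity for a single exponent suffices.

**Corollary 1.3.** *Let $\mathcal F:L^2(\mathcal X;\mathbb R)\to[0,\infty]$ be convex and lower semicontinuous, with $\mathcal F(0)=0$. Assume that the resolvents of $\partial\mathcal F$ are contractions in the $L^{p_0}$ norm for one $p_0\in[1,\infty]$, and let $|1-2/p|<|1-2/p_0|$. Then the closure of $\partial\mathcal F\cap(L^p\times L^p)$ is m-accretive in $L^p$. It satisfies the conclusion of Theorem 1.1 for $u_0=0$, with $C=C(p,p_0,r)$.*

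These results are proved in Section 2.

### 1.4. Main result: maximal regularity for $p$-elliptic nonlinear systems

**Theorem 1.4.** *Let $1<p,r<\infty$. Suppose that $(a,b)$ satisfies (1.2) and is $p$-elliptic with constant $\delta$, and that $\mathscr V$ is as in Section 1.1. Then $L_p$ is m-accretive and sectorial of some angle $\vartheta(p,\delta)<\pi/2$, so Theorem 1.1 and Corollary 1.2 apply to it.*

*In particular, for every $f\in L^r(0,T;L^p)$ the problem $u'+L_pu\ni f$, $u(0)=0$, has a unique solution in $W^{1,r}(0,T;L^p)$, and*
$$
\|\partial_tu\|_{L^r(0,T;L^p(\Omega))}\le C(p,r,\delta)\,\|f\|_{L^r(0,T;L^p(\Omega))}. \tag{1.7}
$$
*The constant is independent of $d$, $N$, $\Omega$, $T$, the potential and the boundary conditions.*

The spatial part $f-\partial_tu$ of (1.1) then obeys the same bound. The resolvents of $L$ and $L_p$ are consistent, so if also $f\in L^2(L^2)$, then $u$ is the usual $L^2$-solution.

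A positive symmetric matrix with eigenvalue ratio at most $\kappa$ turns vectors by at most $\arcsin\frac{\kappa-1}{\kappa+1}$. For $\mathcal I_{p,\omega}$ this gives $\arcsin|1-2/p|$. For averages of the derivative of $|\xi|^{m-2}\xi$ it gives $\arcsin|1-2/m|$. Adding the angles yields the following special case.

**Corollary 1.5.** *The $m$-Laplace system $\partial_tu-\operatorname{div}(|\nabla u|^{m-2}\nabla u)+V|u|^{\ell-2}u=f$ satisfies (1.7), with $C=C(p,r,m,\ell)$, whenever*
$$
(1-2/m)^2+(1-2/p)^2<1 .
$$

For $m=3$ this covers $1.03\le p\le34$ in every dimension. Theorem 1.4 also includes:

- every field with $(a(x,\xi)-a(x,\xi'))\cdot(\xi-\xi')\ge\lambda_0|\xi-\xi'|^2$ and Lipschitz constant $\Lambda_0$ in $\xi$, for $|1-2/p|<\lambda_0/\Lambda_0$;
- the Ginzburg–Landau fields $e^{i\phi}|\xi|^{m-2}\xi$, whose $L^2$-theory is studied in [OY], for $|\phi|+\arcsin|1-2/m|+\arcsin|1-2/p|<\pi/2$;
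- the linear maximal regularity theorem of [CD2], and its counterpart for the operators of [CD3].

The range of exponents is optimal for the class considered. In [CD2], building on examples of Kunstmann, a linear Neumann problem is exhibited which has maximal regularity in $L^p$ exactly when its matrix is $p$-elliptic. We do not claim optimality for the individual system of Corollary 1.5. Nor do we address the larger ranges that linear operators enjoy when a Sobolev embedding is available [E].

For linear operators, analyticity on $L^p$ does not imply maximal regularity [KL]. The classical sufficient conditions use contractivity on all $L^p$ spaces [La] or positivity [W]. Explicit constants for real semigroups that are contractive on all $L^p$ were recently obtained by Egert, Giesselmann and Hoffmann [EGH]. The linear $p$-elliptic theory has been extended to first-order terms and negative potentials in [MP].

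For nonlinear operators, the basic result is Brezis's theorem [Br], which concerns gradient flows and $p=r=2$; see also [AH]. For the $m$-Laplace system, second-order estimates with $f\in L^2$ are due to Cianchi and Maz'ya [CM]. Fractional differentiability of $\partial_tu$ is studied in [FS]. We are not aware of an earlier estimate (1.7) for this system with $m\ne2$, $N\ge2$ and $p\ne2$.

## 2. Proof of Theorem 1.1

We construct a test function $v$ for (1.5) as the conormal derivative of a nonlinear extension of $t\mapsto u(t)$ to two variables $(t,y)$. There are three ingredients:

1. a first-order elliptic system for the extension, built from the duality map rotated by a small angle $\alpha$;
2. the sectoriality of $A$, which gives $\int Au\cdot v\ge0$;
3. a Bellman function whose integral is convex in $y$, which gives a lower bound for $\int u'\cdot v$.

When $p=r=2$, the construction yields a multiple of $\cos\alpha\,|\partial_t|u+\sin\alpha\,u'$. This is in the spirit of Kaplan's use of the Hilbert transform in time [Ka]. The idea of following a Bellman function along a flow is taken from the Bellman-function-heat-flow method; see [CD1, CD3] and the references there. Both the function and the flow are different here.

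Unless stated otherwise, the constants in $\lesssim$ and $\approx$ depend only on $p,r,\vartheta$. In Sections 2.1–2.5 we work in $E=(\mathbb R^N)^n$ with the norm $\|x\|_p=(\sum|x_j|^p)^{1/p}$, and in $E_{\mathbb C}=(\mathbb C^N)^n$.

### 2.1. Power functions

Fix $\eta>0$. For $P\in E_{\mathbb C}$ put
$$
\rho_j=\big(\operatorname{av}(\eta^2+|P_j^s|^2)^{p/2}\big)^{1/p},\qquad\rho=\Big(\sum_j\rho_j^p\Big)^{1/p},\qquad\tau_j=\rho^{r-p}\rho_j^{p-2}.
$$
The numbers $\varpi_j=(\rho_j/\rho)^p=\tau_j\rho_j^2/\rho^r$ add up to $1$. At the point $P$ we use the mutually dual norms
$$
|X|_\tau^2=\sum\tau_j|X_j|^2,\qquad|X|_*^2=\sum\tau_j^{-1}|X_j|^2 .
$$
Let $\mathcal J$ be the gradient of the smooth function $\Phi=\rho^r/r$ with respect to $\operatorname{Re}\langle\cdot,\cdot\rangle$. Explicitly,
$$
\mathcal J_j=\rho^{r-p}J_\eta(P_j),\qquad J_\eta(P_j)=\operatorname{av}\big(e^{-is}(\eta^2+|P_j^s|^2)^{(p-2)/2}P_j^s\big).
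$$

**Lemma 2.1.** *For all $P,X\in E_{\mathbb C}$:*

(i) *$\rho_j\approx\eta+|P_j|$ and $|\mathcal J_j|\lesssim\tau_j\rho_j$. The product $\langle\mathcal J_j,P_j\rangle$ is real and comparable to $\tau_j|P_j|^2$.*

(ii) *$\operatorname{Re}\langle d\mathcal J\,X,X\rangle\approx|X|_\tau^2$ and $|d\mathcal J\,X|_*\lesssim|X|_\tau$.*

(iii) *$|d\rho_j\,X|\le|X_j|$ and $|d(\log\rho)\,X|\le\rho^{-r/2}|X|_\tau$.*

*Proof.* The curve $s\mapsto P_j^s$ is an ellipse. Hence $2^{-1/2}|P_j||\cos(s-s_0)|\le|P_j^s|\le|P_j|$ for some $s_0$, and similarly for $X_j$. Since $|\cos s|^{p-2}$ is integrable, we get $\rho_j\approx\eta+|P_j|$ and
$$
\operatorname{av}\big((\eta^2+|P_j^s|^2)^{(p-2)/2}|X_j^s|^2\big)\approx\rho_j^{p-2}|X_j|^2 . \tag{2.1}
$$
The real part of $\langle P_j,J_\eta(P_j)\rangle$ is the left side of (2.1) for $X=P$. Its imaginary part is the average of an $s$-derivative, because $\operatorname{Im}(e^{is}P_j)=-\partial_sP_j^s$, and so it vanishes. This proves (i).

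For (ii), regard $F=(P_j^s,\eta)$ and $\dot F=(X_j^s,0)$ as functions of $(j,s)$, so that $\rho=\|F\|_p$. Set
$$
K_0=\int|F|^{p-2}|\dot F|^2,\quad K_1=\int|F|^{p-4}(F\cdot\dot F)^2,\quad K_2=\rho^{-p}\Big(\int|F|^{p-2}F\cdot\dot F\Big)^2 .
$$
The Cauchy–Schwarz inequality gives $K_0\ge K_1\ge K_2\ge0$. Differentiating twice,
$$
d^2\Phi(X,X)=\rho^{r-p}\big[(K_0-K_1)+(p-1)(K_1-K_2)+(r-1)K_2\big]\approx\rho^{r-p}K_0 .
$$
By (2.1) this is comparable to $|X|_\tau^2$. The second assertion of (ii) follows because $d^2\Phi$ is symmetric.

In (iii), the first bound is the triangle inequality. The second follows from $d\log\rho=\sum\varpi_j\,d\log\rho_j$ and the Cauchy–Schwarz inequality. ∎

Take $n=1$ and $r=p$ in (ii), integrate along a segment, and let $\eta\to0$. This gives an angle $\vartheta_p<\pi/2$, depending only on $p$, such that
$$
\langle P-P',J(P)-J(P')\rangle\in\overline{\mathbf S}_{\vartheta_p}\qquad\forall P,P'\in\mathbb C^N. \tag{2.2}
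$$

By (ii) we can fix $0<\alpha\le\min\{\pi/4,\pi/2-\vartheta\}$, depending only on $p,r,\vartheta$, so that $G=e^{i\alpha}\mathcal J$ satisfies
$$
\operatorname{Re}\langle dG\,X,X\rangle\approx|X|_\tau^2,\qquad|dG\,X|_*\lesssim|X|_\tau . \tag{2.3}
$$
With each $P$ we associate the real vectors
$$
w=\operatorname{Re}P,\qquad v=\operatorname{Im}G(P). \tag{2.4}
$$
By (i),
$$
\tau_j|P_j|^2\lesssim\operatorname{Re}\langle G_j,P_j\rangle=\operatorname{Re}G_j\cdot w_j+v_j\cdot\operatorname{Im}P_j\lesssim\rho_j(\tau_j|w_j|+|v_j|).
$$
Together with $|v_j|\lesssim\tau_j\rho_j$, this shows that
$$
\rho_j\approx\eta+|w_j|+|v_j|/\tau_j,\qquad\|w\|_p\lesssim\rho,\qquad\|v\|_{p'}\lesssim\rho^{r-1}. \tag{2.5}
$$

### 2.2. Bellman function

Call $\Theta\in C^2(E\times E)$ *admissible* if, at every point of the form (2.4) and in every direction $(\dot w,\dot v)$,
$$
|\Theta|\lesssim\rho^r,\qquad|d\Theta|\lesssim\rho^{r/2}\big(|\dot w|_\tau+|\dot v|_*\big),\qquad|d^2\Theta|\lesssim|\dot w|_\tau^2+|\dot v|_*^2 .
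$$
The function $w\cdot v$ is admissible, since $|w|_\tau+|v|_*\lesssim\rho^{r/2}$.

**Lemma 2.2.** *There is an admissible $\Psi$ with $\Psi(w,v)\approx\rho^r$ at all points (2.4).*

*Proof.* For $x\in\mathbb R^{N+1}$ and $x'\in\mathbb R^N$ let $\psi(x,x')=(|x|^{2p}+|x'|^{2p'})^{1/2}$. This function is $C^2$ away from the origin. On $\{\psi=1\}$ its first two derivatives are bounded in terms of $p$ alone. Moreover $\psi(\kappa x,\kappa^{p-1}x')=\kappa^p\psi(x,x')$. Hence, with $\kappa=\psi^{1/p}$,
$$
|d^k\psi|\lesssim\kappa^p\big(|\dot x|/\kappa+|\dot x'|/\kappa^{p-1}\big)^k,\qquad k=1,2. \tag{2.6}
$$
Choose a smooth $\chi:\mathbb R\to[0,1]$ which equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Define
$$
B_\sigma(w,v)=\sum_j\psi\Big(\frac{(w_j,\eta)}\sigma,\frac{v_j}{\sigma^{r-1}}\Big),\qquad\Psi=\int_0^\infty\chi(B_\sigma)\,\sigma^{r-1}\,d\sigma .
$$
As $\eta>0$, the function $\Psi$ is of class $C^2$.

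Consider a point (2.4). Since $\tau_j\rho_j=\rho^{r-1}(\rho_j/\rho)^{p-1}$, the $j$-th term of $B_\rho$ is comparable to
$$
\varpi_j\Big[\Big(\frac{\eta+|w_j|}{\rho_j}\Big)^p+\Big(\frac{|v_j|}{\tau_j\rho_j}\Big)^{p'}\Big]\approx\varpi_j,
$$
by (2.5). Thus $B_\sigma\approx c_1(\rho/\sigma)^p+c_2(\rho/\sigma)^{(r-1)p'}$ with $c_1,c_2\ge0$ and $c_1+c_2\approx1$. It follows that $\chi(B_\sigma)=1$ when $\sigma/\rho$ is small and $\chi(B_\sigma)=0$ when $\sigma/\rho$ is large. So $\Psi\approx\rho^r$, and only $\sigma\approx\rho$ contributes to the derivatives of $\Psi$.

For such $\sigma$, (2.6) applies to the $j$-th term with $\kappa\approx\rho_j/\rho$. It gives
$$
|d^kB_\sigma|\lesssim\sum_j\varpi_j\Big(\frac{|\dot w_j|}{\rho_j}+\frac{|\dot v_j|}{\tau_j\rho_j}\Big)^k,\qquad k=1,2 .
$$
Therefore $|dB_\sigma|^2+|d^2B_\sigma|\lesssim\rho^{-r}(|\dot w|_\tau^2+|\dot v|_*^2)$. Integrating in $\sigma$ proves admissibility. ∎

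Our Bellman function is
$$
\mathcal Q(w,v)=w\cdot v-c\,\Psi(w,v),
$$
where $c=c(p,r,\vartheta)>0$ will be chosen in Proposition 2.4.

### 2.3. Extension in the time variable

Let $\mathbb T$ be a circle of any length and let $u\in C^\infty(\mathbb T;E)$. Take $0<\eta<1/2$, and put $Y=1/\eta$ and $\Pi=\mathbb T\times(0,Y)$. Write $\partial=\partial_t-i\partial_y$ and $\bar\partial=\partial_t+i\partial_y$.

The map $G$ is continuous, and it is monotone by (2.3). By Lemma 2.1(i) it has growth of order $r-1$, and
$$
\operatorname{Re}\langle G,P\rangle\ge c_n\rho^r-C_n\eta^r. \tag{2.7}
$$
To see (2.7), consider the largest $|P_j|$ and distinguish whether it exceeds $\eta$. The Browder–Minty theorem now gives $U\in W^{1,r}(\Pi;E)$ with $U(\cdot,0)=u$ and
$$
\iint_\Pi\operatorname{Re}\langle G(\partial U),\partial\varphi\rangle=0\qquad\text{for all }\varphi\in W^{1,r}(\Pi;E)\text{ with }\varphi(\cdot,0)=0 . \tag{2.8}
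$$
From now on $P=\partial U$, and $G,\rho,\tau,w,v$ are evaluated at $P$. In the sense of distributions,
$$
\partial_yw=-\partial_t\operatorname{Im}P,\qquad\partial_yv=\partial_t\operatorname{Re}G . \tag{2.9}
$$
Equivalently, $\bar\partial P$ is real and $\bar\partial G$ is purely imaginary.

**Lemma 2.3.**

(a) *The integral $\iint_\Pi\rho^r$ is bounded uniformly in $\eta$.*

(b) *We have $P,G\in W^{1,1}_{\rm loc}(\Pi)$ and $\iint_\Pi|\nabla P|_\tau^2<\infty$. The map $y\mapsto P(\cdot,y)$ is continuous from $[0,Y]$ to $L^r(\mathbb T)$.*

(c) *The function $\Xi=\langle\partial_tG,\partial_yP\rangle-\langle\partial_yG,\partial_tP\rangle$ satisfies $\operatorname{Re}\Xi\approx|\nabla P|_\tau^2$ a.e.*

*Proof.* Let $U_0$ be a fixed smooth extension of $u$ which vanishes for $y\ge1$. Test (2.8) with $U-U_0$. Then (2.7), Hölder's inequality and the bound $Y\eta^r\le1$ give (a).

The next three steps are qualitative, and their constants may depend on all the data.

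*A change of variables.* Put
$$
Z(P)=\big(\rho^{r/2},\ (\tau_j^{1/2}\rho_j)_j,\ (\tau_j^{1/2}P_j)_j\big).
$$
Then $|Z|\approx\rho^{r/2}$, so $Z$ has closed range. Also, $P$ is a smooth function of $Z$ on the open set where the first $n+1$ coordinates are positive.

Lemma 2.1(iii) gives $|dZ\,X|\lesssim|X|_\tau$. Conversely, the three groups of coordinates of $dZ\,X$ successively control $\rho^{r/2}d\log\rho$, then $\tau_j^{1/2}\rho_j\,d\log\rho_j$, and then $\tau_j^{1/2}X_j$. So $|dZ\,X|\approx|X|_\tau$. Integrating (2.3) along a segment, we obtain
$$
|Z(P)-Z(P')|^2\lesssim\operatorname{Re}\langle G(P)-G(P'),P-P'\rangle . \tag{2.10}
$$

*The derivative in $t$.* Let $\Delta_h$ be the difference of step $h$ in $t$. Testing (2.8) with $\Delta_{-h}\Delta_h(U-U_0)$ gives
$$
\iint\operatorname{Re}\langle\Delta_hG,\Delta_hP\rangle=\iint\operatorname{Re}\langle G,\Delta_{-h}\Delta_h\partial U_0\rangle=O(h^2).
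$$
By (2.10), $\partial_tZ\in L^2(\Pi)$. Since $\tau_j\le\rho^r/\eta^2$, we have $|\partial_tG|\lesssim\rho^{r/2}|\partial_tZ|\in L^1(\Pi)$. Furthermore $\|P(\cdot,y)\|_\infty\lesssim1+\|Z(\cdot,y)\|_{H^1(\mathbb T)}^2$. Hence
$$
g(y)=\|\partial_tG(\cdot,y)\|_{L^1(\mathbb T)}+\|P(\cdot,y)\|_{L^\infty(\mathbb T)}
$$
is integrable on $(0,Y)$.

*The derivative in $y$.* Now let $\Delta_h$ be the difference in $y$. The Hardy–Littlewood maximal function $g^*$ of $g$ is finite a.e. So, given a compact subinterval of $(0,Y)$, we can find a Lipschitz function $\kappa\ge0$ with compact support in $(0,Y)$ which equals $1$ on that subinterval and for which $g^*$ is bounded on $\{\kappa'\ne0\}$.

Test (2.8) with $\Delta_{-h}(\kappa\Delta_hU)$. Using (2.9) and $\partial_yU=-\operatorname{Im}P$, we find
$$
\iint\kappa\operatorname{Re}\langle\Delta_hG,\Delta_hP\rangle=\iint\kappa'\,\Delta_hv\cdot\Delta_hU\le\int|\kappa'(y)|\Big(\int_y^{y+h}g\Big)^2dy=O(h^2).
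$$
Thus $Z\in H^1_{\rm loc}(\Pi)$. As $\Pi$ is two-dimensional, all powers of $\rho$ are locally integrable. Since $\eta\le\rho_j\le\rho$, the same is true of $\tau_j^{\pm1}$. Hence $P,G\in W^{1,1}_{\rm loc}$, the chain rule applies, and (2.9) holds a.e.

*Proof of* (c). Put $\mathfrak e=\operatorname{Re}\langle\partial_tG,\partial_tP\rangle+\operatorname{Re}\langle\partial_yG,\partial_yP\rangle$. By (2.3), $\mathfrak e\approx|\nabla P|_\tau^2$, with constants depending only on $p,r,\vartheta$. Since $\bar\partial P$ is real and $\bar\partial G$ is purely imaginary,
$$
0=\operatorname{Re}\langle\bar\partial G,\bar\partial P\rangle=\mathfrak e+\operatorname{Im}\Xi . \tag{2.11}
$$
On the other hand, the symmetry of the Hessian gives
$$
\operatorname{Re}(e^{-i\alpha}\Xi)=d^2\Phi(\partial_tP,\partial_yP)-d^2\Phi(\partial_yP,\partial_tP)=0 .
$$
Together these identities yield $\operatorname{Re}\Xi=\mathfrak e\tan\alpha$, which proves (c).

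Finally, (2.11) implies $|\nabla P|_\tau^2\lesssim|\partial_tP|_\tau|\partial_yP|_\tau$. Hence $|\partial_yZ|\lesssim|\partial_tZ|$, and $Z\in H^1(\Pi)\subset C([0,Y];L^2(\mathbb T))$. Since $P$ is a continuous function of $Z$ with $|P|^r\lesssim|Z|^2$, this completes the proof of (b). ∎

In particular $w(\cdot,0)=u'$, and $y\mapsto v(\cdot,y)$ is continuous in $L^{r'}(\mathbb T)$.

### 2.4. Convexity of the flow

Define
$$
\mathcal E(y)=\int_{\mathbb T}\mathcal Q\big(w(t,y),v(t,y)\big)\,dt,\qquad0\le y\le Y .
$$
By Lemma 2.3(b) and the bound $|\mathcal Q|\lesssim\rho^r$, this function is continuous.

**Proposition 2.4.** *If $c=c(p,r,\vartheta)>0$ is small enough, then $\mathcal E$ is convex. Moreover, $\liminf_{\eta\to0}\mathcal E(0)\ge0$.*

*Proof.* For $E$-valued functions write $\{F,F'\}=\partial_tF\cdot\partial_yF'-\partial_yF\cdot\partial_tF'$. If $F,F'\in H^1(\Pi)$, then in the sense of distributions
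$$
\frac d{dy}\int_{\mathbb T}F\cdot\partial_tF'=-\int_{\mathbb T}\{F,F'\}. \tag{2.12}
$$
This identity extends, in either order, to $C^1$ functions of $P$ such that
$$
|F|_*+|F'|_\tau\lesssim\rho^{r/2},\qquad|dF\,X|_*+|dF'X|_\tau\lesssim|X|_\tau . \tag{2.13}
$$
To see this, multiply both functions by $1-\chi(\rho/R)$. The products belong to $H^1(\Pi)$ by Lemma 2.3(b), and they satisfy (2.13) uniformly in $R$ by Lemma 2.1(iii). We may let $R\to\infty$, because $\rho^{r/2}|\nabla P|_\tau$ and $|\nabla P|_\tau^2$ are integrable.

If $\Theta$ is admissible, then both $(\Theta_w,\operatorname{Im}P)$ and $(\operatorname{Re}G,\Theta_v)$ satisfy (2.13). From (2.9) and (2.12) we get
$$
\begin{aligned}
\frac d{dy}\int_{\mathbb T}\Theta&=\int_{\mathbb T}\big(\Theta_v\cdot\partial_t\operatorname{Re}G-\Theta_w\cdot\partial_t\operatorname{Im}P\big),\\
\frac{d^2}{dy^2}\int_{\mathbb T}\Theta&=\int_{\mathbb T}\big(\{\operatorname{Re}G,\Theta_v\}+\{\Theta_w,\operatorname{Im}P\}\big).
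\end{aligned}
$$
For $\Theta=\Psi$ the last integrand is bounded in modulus by a constant times $|\nabla P|_\tau^2$. For $\Theta=w\cdot v$ it equals
$$
\{\operatorname{Re}G,\operatorname{Re}P\}+\{\operatorname{Im}G,\operatorname{Im}P\}=\operatorname{Re}\Xi\approx|\nabla P|_\tau^2 .
$$
So $\mathcal E''\ge0$ when $c$ is small.

Convexity gives $\mathcal E(0)\ge2\mathcal E(y)-\mathcal E(2y)$. Averaging over $0<y<Y/2$, we obtain
$$
\mathcal E(0)\ge-\frac5Y\int_0^Y|\mathcal E|\ge-C\eta\iint_\Pi\rho^r .
$$
Now use Lemma 2.3(a). ∎

### 2.5. Special case: Lipschitz maps in finite dimensions

**Proposition 2.5.** *Let $B:E\to E$ be Lipschitz with $B(0)=0$. Suppose that $[B'(x)P,P]\in\overline{\mathbf S}_\vartheta$ for a.e. $x\in E$ and all $P\in E_{\mathbb C}$. Then every $u\in W^{1,r}(0,T;E)$ with $u(0)=0$ satisfies*
$$
\|u'\|_{L^r(E)}\le C(p,r,\vartheta)\,\|u'+B(u)\|_{L^r(E)} . \tag{2.14}
$$

*Proof.* We first prove (2.14) for $u\in C^\infty(\mathbb T;E)$, where the condition $B(0)=0$ is not needed. The sector is a closed convex cone, so by mollification we may assume that $B$ is smooth. Let $U$ be the extension from Section 2.3, and put $v_0=v(\cdot,0)$.

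Test (2.8) with $\min\{y/\varepsilon,1\}B(U)$ and let $\varepsilon\to0$. Since $\partial(B(U))=B'(U)P$, we get
$$
\int_{\mathbb T}B(u)\cdot v_0=\iint_\Pi\operatorname{Re}\langle G,B'(U)P\rangle . \tag{2.15}
$$
Let $G^0$ be the map $G$ with $\eta=0$. Then $\operatorname{Re}\langle G^0(P),B'(U)P\rangle$ is a nonnegative multiple of $\operatorname{Re}\big(e^{-i\alpha}[B'(U)P,P]\big)$. It is therefore nonnegative, because $\alpha+\vartheta\le\pi/2$.

The map $G$ is jointly continuous and homogeneous of degree $r-1$ in $(P,\eta)$. So for each $\varepsilon>0$,
$$
|G-G^0|\,|P|\le\varepsilon|P|^r+C_\varepsilon\eta^r .
$$
Since $Y\eta^r\to0$, Lemma 2.3(a) and (2.15) show that $\liminf_{\eta\to0}\int B(u)\cdot v_0\ge0$.

Put $\mathcal N^r=\int_{\mathbb T}\rho(t,0)^r\,dt$. Lemma 2.2, Proposition 2.4, the last inequality and (2.5) give, as $\eta\to0$,
$$
\begin{aligned}
\mathcal N^r&\lesssim\int_{\mathbb T}u'\cdot v_0+o(1)\le\int_{\mathbb T}\big(u'+B(u)\big)\cdot v_0+o(1)\\
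&\lesssim\|u'+B(u)\|_{L^r(E)}\,\mathcal N^{r-1}+o(1).
\end{aligned}
$$
Also $\|u'\|_{L^r(E)}\lesssim\mathcal N$ by (2.5). This proves (2.14) on $\mathbb T$, with a constant independent of the period.

As $B$ is Lipschitz and $B(0)=0$, the inequality extends to $C_c^\infty(\mathbb R;E)$, and then to $W^{1,r}(\mathbb R;E)$. The same holds for $B+\varepsilon I$, because $[P,P]\ge0$.

Now let $u$ be as in the statement, and extend $f=u'+B(u)$ by zero. Solve
$$
u_\varepsilon'+B(u_\varepsilon)+\varepsilon u_\varepsilon=f,\qquad u_\varepsilon=0\text{ on }(-\infty,0].
$$
The hypothesis for real $P$ says that $B$ is accretive, so $u_\varepsilon$ decays exponentially. Hence $u_\varepsilon\in W^{1,r}(\mathbb R;E)$ and $\|u_\varepsilon'\|_{L^r}\le C\|f\|_{L^r}$. Letting $\varepsilon\to0$ on $(0,T)$ finishes the proof. ∎

### 2.6. General case: m-accretive operators

We use the following standard facts about m-accretive operators in $L^p$; see [Ba, Chapters 3 and 4].

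- For $u_0\in\overline{\mathsf D(A)}$ and $f\in L^1(L^p)$, problem (1.5) has a unique mild solution. Two such solutions satisfy $\sup_t\|u-\tilde u\|_p\le\|u_0-\tilde u_0\|_p+\|f-\tilde f\|_{L^1(L^p)}$.
- The mild solution is the uniform limit, as $\lambda\to0$, of the solutions with $A_\lambda$ in place of $A$.
- A function in $W^{1,1}(0,T;L^p)$ is a mild solution if and only if it satisfies (1.5).
- We have $(R_\lambda x,A_\lambda x)\in A$ and $\|R_\lambda x-R_{\lambda'}x\|_p\le|\lambda-\lambda'|\,\|A_\lambda x\|_p$. The norm $\|A_\lambda x\|_p$ is nonincreasing in $\lambda$, and is at most $\|z\|_p$ for every $z\in Ax$.

*Step 1: compressions.* Choose disjoint sets $\mathcal X_1,\dots,\mathcal X_n$ of finite positive measure. Let $E$ consist of the functions that are constant on each $\mathcal X_j$ and vanish elsewhere, and let $\mathbb E:L^p\to E$ be the averaging projection. Multiplying the coordinates by $\mu(\mathcal X_j)^{1/p}$ identifies $E$, its norm and the pairing $[\cdot,\cdot]$ with those used above.

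We claim that $B=\mathbb EA_\lambda|_E$ satisfies the sector hypothesis of Proposition 2.5 with angle $\vartheta'=\max\{\vartheta,\vartheta_p\}$. The Lipschitz map $A_\lambda|_E$ takes values in a reflexive space, so it is differentiable at a.e. $x\in E$ [BL, Chapter 6]. Let $Q$ be its complexified derivative at such an $x$, applied to $P\in E_{\mathbb C}$.

Applying $(R_\lambda,A_\lambda)$ to $x+\operatorname{Re}(\zeta P)$ shows that $(P',Q)$ is a tangent pair, where $P'=P-\lambda Q$. As $J(P)\in E_{\mathbb C}$, sectoriality and (2.2) give
$$
[B'(x)P,P]=[Q,P]=[Q,P']+\frac1\lambda\int\langle P-P',J(P)-J(P')\rangle\,d\mu\in\overline{\mathbf S}_{\vartheta'} .
$$
This proves the claim. For linear operators the same splitting appears in [EGH, Section 4].

*Step 2: the case $0\in A0$ and $u_0=0$.* Let $u_\lambda$ and $u_{\lambda,E}$ solve
$$
u_\lambda'+A_\lambda u_\lambda=f,\qquad u_{\lambda,E}'+\mathbb EA_\lambda u_{\lambda,E}=\mathbb Ef,
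$$
with zero initial values. By Step 1 and Proposition 2.5, $\|u_{\lambda,E}'\|_{L^r(L^p)}\le C\|f\|_{L^r(L^p)}$. Gronwall's lemma gives
$$
\sup_t\|u_{\lambda,E}-u_\lambda\|_p\le C_{\lambda,T}\sup_t\|\mathbb Eu_\lambda-u_\lambda\|_p .
$$
The range of $u_\lambda$ is compact, so a suitable choice of $E$ makes the right side arbitrarily small. By weak compactness, the derivative bound passes to $u_\lambda$, and then to the mild solution $u$.

*Step 3: general initial data.* Since $\lambda^{1/r}\|A_\lambda u_0\|_p\le[u_0]_{r,T}$ for $\lambda\le T$, we have $R_\lambda u_0\to u_0$ as $\lambda\to0$.

For $0<\varepsilon<T$, let $u_\varepsilon$ be the mild solution on $[0,T]$ with data $R_\varepsilon u_0$ and $f$. Extend it to $[\varepsilon-T,0]$ by $u_\varepsilon(t)=R_{\varepsilon-t}u_0$. On that interval it solves the equation with right-hand side $u_\varepsilon'+A_{\varepsilon-t}u_0$, whose norm is at most $2\|A_{\varepsilon-t}u_0\|_p$.

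The extended solution starts at $u_1=R_Tu_0$. The element $z_1=A_Tu_0\in Au_1$ satisfies $T^{1/r}\|z_1\|_p\le[u_0]_{r,T}$. The operator $A(\cdot+u_1)-z_1$ is m-accretive, contains $(0,0)$ and has the same tangent pairs as $A$. Step 2, applied to this operator, gives (1.6) for $u_\varepsilon$. Letting $\varepsilon\to0$ proves Theorem 1.1. ∎

*Proof of Corollary 1.2.* By density we may take $u_0\in\mathsf D(A)$. Then $u(t)=S_tu_0$ is Lipschitz and $\|u(t)\|_p\le\|u_0\|_p$. By contractivity, $\nu(t)=\|u'(t)\|_p$ is essentially nonincreasing. For a.e. $t$ we have
$$
\|A_\lambda u(t)\|_p\le\min\{\nu(t),2\|u_0\|_p/\lambda\},
$$
and hence $[u(t)]_{2,t}^2\le4\nu(t)\|u_0\|_p$. Theorem 1.1 on $(t,2t)$, with $r=2$, yields $t\,\nu(2t)^2\lesssim\nu(t)\|u_0\|_p$.

Thus the finite number $K=\operatorname{ess\,sup}_{t<T}t\nu(t)$ satisfies $K^2\lesssim K\|u_0\|_p$, uniformly in $T$. Integrating the resulting bound $\nu(t)\lesssim\|u_0\|_p/t$ finishes the proof. ∎

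*Proof of Corollary 1.3.* The resolvent $R_\lambda$ of $\partial\mathcal F$ is the gradient of a convex function on $L^2$. So the derivative $S$ of $\mathbb ER_\lambda|_E$ is symmetric a.e. It is contractive in $L^2$ and $L^{p_0}$, and hence in $L^{p_0'}$ and $L^p$. Refining $E$ shows that $R_\lambda$ is an $L^p$-contraction on $L^2\cap L^p$, which gives m-accretivity.

The operators $e^{-z(I-S)}$ are contractive on complex $L^{p_0}$ and $L^{p_0'}$ for $z\ge0$, and on $L^2$ for $\operatorname{Re}z\ge0$. By Stein's interpolation theorem, they are contractive on $L^p$ for $|\arg z|\le\pi/2-\vartheta$, where
$$
\vartheta=\frac\pi2\cdot\frac{|1-2/p|}{|1-2/p_0|}.
$$
So $(I-S)/\lambda$ has numerical range in $\overline{\mathbf S}_\vartheta$. This replaces Step 1, and Step 2 is unchanged. ∎

## 3. Proof of Theorem 1.4

Since $a$ and $b$ need not be differentiable, we verify sectoriality through an inequality for triples of points of $L$. In this section constants depend only on $p$ and $\delta$.

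The space $\mathcal D$ is stable under smooth maps $F:(\mathbb R^N)^k\to\mathbb R^N$ with bounded derivative and $F(0)=0$. For Neumann conditions this is the chain rule. For mixed conditions it follows by approximation, since $\mathscr V$ is weakly closed.

### 3.1. Accretivity

Average the first line of (1.4) over $\omega$. The average of $\mathcal I_{p,\omega}$ is $(1+(p-2)/N)I$. Hence the inequality also holds with $I$ in place of $\mathcal I_{p,\omega}$ and $\delta/p$ in place of $\delta$. With this constant it then holds for every convex combination of $I$ and $\mathcal I_{p,\omega}$.

Given pairs $(u_j,z_j)\in L$, write
$$
\gamma_{jk}=|a(x,\nabla u_j)-a(x,\nabla u_k)|\,|\nabla u_j-\nabla u_k|+|b(x,u_j)-b(x,u_k)|\,|u_j-u_k| .
$$
If the pairs also belong to $L^p\times L^p$, put
$$
H_{jk}=\int_\Omega(z_j-z_k)\cdot|u_j-u_k|^{p-2}(u_j-u_k).
$$

**Lemma 3.1.** *The operator $L_p$ is m-accretive. For pairs in $L\cap(L^p\times L^p)$,*
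$$
H_{jk}\ge\frac\delta p\int_{\{u_j\ne u_k\}}|u_j-u_k|^{p-2}\gamma_{jk}. \tag{3.1}
$$

*Proof.* For $0<\varepsilon<1$ let
$$
g_\varepsilon(t)=\Big(\frac{t^2+\varepsilon}{1+\varepsilon t^2}\Big)^{(p-2)/2}.
$$
Then $g_\varepsilon(t)\le\max\{1,t^{p-2}\}$, and $tg_\varepsilon'/g_\varepsilon$ lies between $0$ and $p-2$. So the derivative of $h\mapsto g_\varepsilon(|h|)h$ is $g_\varepsilon(|h|)$ times a convex combination of $I$ and some $\mathcal I_{p,\omega}$. With $h=u_j-u_k$, formula (1.3) therefore gives, for arbitrary pairs in $L$,
$$
\int(z_j-z_k)\cdot g_\varepsilon(|h|)h\ge\frac\delta p\int g_\varepsilon(|h|)\gamma_{jk}\ge0 . \tag{3.2}
$$
For pairs in $L^p\times L^p$, dominated convergence and Fatou's lemma yield (3.1).

The function $\phi_\varepsilon(h)=\int_0^{|h|}tg_\varepsilon(t)\,dt$ is convex. It is bounded by $|h|^2+|h|^p$ and tends to $|h|^p/p$. By (3.2), $\int\phi_\varepsilon(h)\le\int\phi_\varepsilon(h+\lambda(z_j-z_k))$ for $\lambda>0$. In the limit,
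$$
\|u_j-u_k\|_p\le\|u_j-u_k+\lambda(z_j-z_k)\|_p .
$$
By (1.2), (1.4) and the Browder–Minty theorem on $\mathcal D$, the map $I+\lambda L$ is onto $L^2$. Since $L0=0$, its inverse maps $L^2\cap L^p$ into itself and is an $L^p$-contraction there. Taking the closure proves that $L_p$ is m-accretive. ∎

### 3.2. A three-point inequality

The next lemma is a weak form of Kovalev's theorem that $\delta$-monotone maps are quasisymmetric [Ko]. We include a proof to show that the constant is dimension-free.

**Lemma 3.2.** *Let $n\ge2$, and let $F:\mathbb R^n\to\mathbb R^n$ satisfy $(F(x)-F(y))\cdot(x-y)\ge\delta|F(x)-F(y)||x-y|$ for all $x,y$. Then*
$$
|z-x|\le|y-x|\quad\Longrightarrow\quad|F(z)-F(x)|\le C(\delta)\,|F(y)-F(x)| .
$$

*Proof.* Put $\beta=\frac12\arcsin\delta$. Suppose first that $|z-x|\le|y-x|/2$ and that $z-x$ makes an angle at most $\beta$ with $y-x$. Then so does $y-z$. Each of $F(z)-F(x)$ and $F(y)-F(z)$ is therefore zero or makes an angle at most $\pi/2-\beta$ with $y-x$. Projecting onto $y-x$ gives
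$$
|F(z)-F(x)|\sin\beta\le|F(y)-F(x)| .
$$

Iterate this estimate $\lceil\pi/\beta\rceil$ times in a plane, turning about $x$ and halving the distance at each step. This proves the conclusion whenever $|z-x|\le c_0|y-x|$, where $c_0=2^{-\lceil\pi/\beta\rceil}$.

Exchanging the roles of $x$ and $y$, we see that $y_1=y+c_0(y-x)$ satisfies $|F(y_1)-F(x)|\lesssim|F(y)-F(x)|$. After a bounded number of such steps, the distance from $x$ exceeds $|y-x|/c_0$. The case already proved then applies. ∎

**Proposition 3.3.** *Let $(u_j,z_j)\in L_p$ for $j=0,1,2$, and set*
$$
P=(u_1-u_0)+i(u_2-u_0),\qquad Q=(z_1-z_0)+i(z_2-z_0).
$$
*Then $|[Q,P]|\lesssim H_{01}+H_{02}+H_{12}$.*

*Proof.* Both sides are continuous in $L^p$, so we may assume that the pairs belong to $L$.

Let $\chi_\eta$ be a smooth cutoff which is supported in $[\eta,1/\eta]$, equals $1$ on $[2\eta,1/(2\eta)]$, and satisfies $|t\chi_\eta'(t)|\lesssim1$. Put $F_\eta(P)=\chi_\eta(|P|)J_\eta(P)$. Lemma 2.1, with $n=1$ and $r=p$, gives
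$$
|F_\eta(P)|\lesssim|P|^{p-1},\qquad|dF_\eta(P)|\lesssim|P|^{p-2}.
$$
Moreover $F_\eta\to J$ pointwise. Use the real and imaginary parts of $F_\eta(P)$ as test functions in (1.3), and let $\eta\to0$. We obtain
$$
|[Q,P]|\lesssim\int_{\{P\ne0\}}|P|^{p-2}\Big(\operatorname{diam}\{a(x,\nabla u_j)\}\operatorname{diam}\{\nabla u_j\}+\operatorname{diam}\{b(x,u_j)\}\operatorname{diam}\{u_j\}\Big),
$$
where the diameters are taken over $j=0,1,2$.

Fix $x$ with $P(x)\ne0$. Let $jk$ and $jl$ be the two longest sides of the triangle with vertices $u_0(x),u_1(x),u_2(x)$. Both have length comparable to $|P(x)|$. Apply Lemma 3.2 at the vertex $j$, to $a(x,\cdot)$ and to $b(x,\cdot)$. It bounds the expression in parentheses by a constant times $\gamma_{jk}+\gamma_{jl}$. If $N=1$, the bound for the term containing $b$ follows instead from monotonicity, using the longest side.

The integrand is thus at most a constant times
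$$
|u_j-u_k|^{p-2}\gamma_{jk}+|u_j-u_l|^{p-2}\gamma_{jl},
$$
and (3.1) finishes the proof. ∎

### 3.3. Conclusion

Let $(P,Q)$ be a tangent pair of $L_p$, and put
$$
g(s)=\int_\Omega Q^s\cdot|P^s|^{p-2}P^s .
$$
Then $\operatorname{av}g=\operatorname{Re}[Q,P]$. Apply Proposition 3.3 to the points $(y(\zeta),z(\zeta))$ with $\zeta=0$, $\zeta=\varepsilon e^{is}$ and $\zeta=-i\varepsilon e^{is}$. Divide by $\varepsilon^p$ and let $\varepsilon\to0$. Since $[e^{is}Q,e^{is}P]=[Q,P]$, we get
$$
|[Q,P]|\lesssim g(s)+g(s-\pi/2)+2^{p/2}g(s+\pi/4).
$$
Averaging in $s$ gives $|[Q,P]|\le C(p,\delta)\operatorname{Re}[Q,P]$. So $L_p$ is sectorial of an angle $\vartheta(p,\delta)<\pi/2$. It is m-accretive by Lemma 3.1, and Theorem 1.1 gives (1.7). ∎
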